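\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb,cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Lap}{\mathscr{L}}
\numberwithin{equation}{section}

\title[Stable shape determination by the three-lines theorem]{On
  stable shape determination by a single far-field pattern and the
  three-lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

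\begin{abstract}
  We give short proofs of two theorems of Bl{\aa}sten and Liu on
  time-harmonic acoustic scattering. The first says that one far-field
  pattern determines the convex polygonal or cuboidal support of a
  penetrable medium with double-logarithmic stability. The second
  bounds the far-field pattern of such a medium from below. We
  continue the far-field pattern to complex directions by Hadamard's
  three-lines theorem and compare it there with the Laplace transform
  of a cone. This replaces both the propagation of smallness and the
  construction of complex geometrical optics solutions. The argument
  also gives more: a far-field error $\varepsilon$ produces an error
  of order at most $\ln\ln(1/\varepsilon)/\ln(1/\varepsilon)$ in the
  Hausdorff distance, every positive H\"older exponent is allowed, and
  cuboids may be replaced by simple convex polyhedra.
\end{abstract}

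\maketitle

\section{Introduction}\label{sect:intro}

This paper deals with the information that one scattering experiment
carries about the shape of a penetrable body. Fix a dimension
$n\in\{2,3\}$, a wavenumber $k>0$ and a radius $R>1$. The body is
described by a bounded, possibly complex, potential $V$ which is zero
outside the ball $B_R=B(0,R)\subset\R^n$.

\subsection*{Wave model}
A plane-wave $u^i(x)=\exp(ik\omega\cdot x)$, $\omega\in\Sph$, gives
rise to a total wave $u=u^i+u^s$ with
\begin{equation}\label{model}
  \big(\Delta+k^2(1+V)\big)u=0 \quad\text{in }\R^n, \qquad
  \lim_{r\to\infty}r^{\frac{n-1}{2}}(\partial_r-ik)u^s(r\theta)=0,
\end{equation}
the limit being uniform in $\theta\in\Sph$. What one measures is the
\emph{far-field pattern}
\[
u^s_\infty(\theta)
=\lim_{r\to\infty}r^{\frac{n-1}{2}}e^{-ikr}u^s(r\theta).
\]

\subsection*{Problem statements}
Suppose that $V=\chi_P\varphi$, where $P$ is a convex polytope and the
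contrast $\varphi$ is unknown. The inverse problem asks how close two
such polytopes must be if their far-field patterns for one incident
wave are $\varepsilon$-close. The direct problem asks how small the
far-field pattern of one such medium can be.

\subsection*{Shape determination}
Ikehata \cite{Ike99} reconstructed the convex hull of a polygonal
source from one pair of Cauchy data. By regarding $Vu$ as a source he
did the same for a polygonal medium, provided that $u$ is non-zero at
the vertices. See \cite{Ike21} for three dimensions and
\cite[Section~5]{Bla} for a comparison of this \emph{enclosure method}
with corner scattering. Uniqueness without a condition on $u$ was
obtained in \cite{HSV,EH}.

The stability theorem is due to Bl{\aa}sten and Liu \cite{BL}. For
convex polygons and cuboids with non-vanishing total waves they bound
the Hausdorff distance by a negative power of $\ln\ln(1/\varepsilon)$.
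Their proof passes from the far-field to the near-field by Hankel
function estimates, and then to the boundary of the convex hull of the
scatterers by chains of three-spheres inequalities. There it uses a
local Green's identity and complex geometrical optics solutions, which
are built from uniform Sobolev inequalities and multiplier theorems.
The scheme has since been adapted to other equations
\cite{LT,BDLM,Tsou}.

We show that these steps can be left out. The far-field pattern is a
restriction of the Laplace transform of $Vu$, and the integrals used
in the enclosure method are other values of the same entire function.
The three-lines theorem leads from the former to the latter. The
resulting estimate has one logarithm fewer. We know of no earlier
proof of the theorem that avoids propagation of smallness in space.

\subsection*{Far-field lower bound}
A medium with a suitable corner scatters every incident wave
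\cite{BPS,PSV,EH}. The second theorem of \cite{BL} makes this
quantitative for plane-waves, which rules out approximate invisibility
of such a medium. Its bound is doubly exponentially small in the
parameters of the corner. Our argument gives a single exponential.

\subsection*{On the origin of the ingredients}
Testing $Vu$ against exponential solutions of the free equation, and
extracting the contribution of a vertex, is Ikehata's idea
\cite{Ike99}. From \cite{BL} we take the choice of a vertex realising
the Hausdorff distance and the use of the explicit Laplace transform
of its cone. Convex supports are read directly off a far-field pattern
in \cite{KS,Ike05}. Quantitative analytic continuation of the data is
also a familiar device; in \cite{CIL}, for example, it is done in the
wavenumber. Our contribution is to join these ideas through
Proposition~\ref{continuation} and the choice of direction in
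Lemma~\ref{direction}.

\subsection*{Layout}
Sections~\ref{sect:notation} and~\ref{sect:results} contain the
definitions and the theorems, and Section~\ref{sect:ideas} outlines
the argument. The far-field pattern is continued in
Section~\ref{sect:continuation} and applied to a corner in
Section~\ref{sect:corner}. The theorems follow in
Section~\ref{sect:proofs}. A convexity lemma and the comparison with
the formulas of \cite{BL} are proved in the appendix.

\section{Notation}\label{sect:notation}

\begin{enumerate}
\item $d(x,P)$ is the distance from $x$ to $P$, and
  \[
  d_H(P,P')=\max\Big(\sup_{x\in P}d(x,P'),\ \sup_{x\in P'}d(x,P)\Big).
  \]
\item The product $\rho\cdot\zeta=\sum_j\rho_j\zeta_j$ on $\C^n$ is
  bilinear.
\item $\Lap f(\rho)=\int_{\R^n}e^{\rho\cdot x}f(x)\,dx$ is the Laplace
  transform of $f$ at $\rho\in\C^n$.
\item $\Phi$ is the outgoing fundamental solution, namely
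  $\frac i4H_0^{(1)}(k\abs x)$ in 2D and $e^{ik\abs x}/(4\pi\abs x)$
  in 3D.
\item $A_f(\theta)=c_n\Lap f(-ik\theta)$ for $\theta\in\Sph$, where
  $c_2=k^2e^{i\pi/4}/\sqrt{8\pi k}$ and $c_3=k^2/(4\pi)$. Translating
  $f$ does not change $\abs{A_f}$.
\end{enumerate}
A solution $u\in H^2_{loc}(\R^n)$ of \eqref{model} satisfies the
Lippmann--Schwinger equation and the resulting far-field formula
\begin{equation}\label{LS}
  u^s=k^2\,\Phi*(Vu),\qquad u^s_\infty=A_{Vu};
\end{equation}
see \cite[Chapter~8]{CK}, and \cite[Section~3.4]{CK} for the plane.

\begin{definition}[Admissible shape]\label{shape}
  An open convex polytope $P\subset B_R$ is \emph{admissible} if it is
  simple, that is, if exactly $n$ edges leave each vertex $x_c$. We
  write $v_1,\dots,v_n$ for their unit directions and call
  \[
  \mathfrak P=\{t_1v_1+\dots+t_nv_n\mid t_1,\dots,t_n>0\}
  \]
  the \emph{cone of $P$ at $x_c$}. It consists of the positive
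  multiples of points of $P-x_c$.
\end{definition}

Every convex polygon and every cuboid in $B_R$ is admissible.

\section{Statement of the stability results}\label{sect:results}

\begin{definition}[A-priori bounds]\label{apriori}
  Let $P$ be admissible, $\varphi:\overline P\to\C$ measurable,
  $V=\chi_P\varphi$, and let $u\in H^2_{loc}(\R^n)$ solve
  \eqref{model}. The \emph{a-priori parameters} are $n,k,R$ and
  numbers $\ell,\kappa,\alpha\in{]0,1]}$ and
  $\mathcal M,\mathcal S,\mu,c>0$. The \emph{a-priori bounds} at a
  vertex $x_c$ of $P$ are
  \begin{enumerate}
  \item $P$ and $x_c+\mathfrak P$ coincide in $B(x_c,\ell)$,
  \item $\abs{\det(v_1,\dots,v_n)}\geq\kappa$,
  \item $\abs{\varphi(x)}\leq\mathcal M$ and
    $\abs{\varphi(x)-\varphi(x_c)}\leq\mathcal M\abs{x-x_c}^\alpha$
    for $x\in\overline P$,
  \item $\norm{u^s}_{H^2(B_{2R})}\leq\mathcal S$,
  \item $\abs{\varphi(x_c)}\geq\mu$,
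  \item $\abs{u(x_c)}\geq c$.
  \end{enumerate}
  Throughout, $\beta=\min(\alpha,1/2)$.
\end{definition}

These bounds follow from the hypotheses of \cite[Sections~2--3]{BL}.
There $\ell$ bounds the distance from a vertex to the non-adjacent
edges from below, which gives (1). Polygons have angles in
$[2\alpha_m,2\alpha_M]\subset{]0,\pi[}$, so (2) holds with
$\kappa=\min(\sin2\alpha_m,\sin2\alpha_M)$, and for cuboids it holds
with $\kappa=1$. A bound on $\norm\varphi_{C^\alpha}$ gives (3), and
(5) is assumed as it stands. The non-vanishing condition on total
waves gives (6) by continuity. Finally, (4) is the well-posedness
bound of \cite{BL}. Constants may depend on $\mathcal S$, as they do
in the proofs of that paper.

\begin{theorem}\label{shapeThm}
  Let $V=\chi_P\varphi$ and $V'=\chi_{P'}\varphi'$ have total waves
  $u$ and $u'$ for the same incident plane-wave, and let both satisfy
  (1)--(6) at all their vertices. There are
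  $\varepsilon_0=\varepsilon_0(k,R)>0$ and $C<\infty$, depending only
  on the a-priori parameters, such that if
  $0<\varepsilon<\varepsilon_0$ and
  $\norm{u^s_\infty-u'^s_\infty}_{L^2(\Sph)}\leq\varepsilon$, then
  \begin{equation}\label{shapeBound}
    d_H(P,P')\leq C\,\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}.
  \end{equation}
\end{theorem}

The lower bound needs only one corner, and no non-vanishing condition
on the total wave.

\begin{theorem}\label{lowerThm}
  Let $V=\chi_P\varphi$ and $u$ satisfy (1)--(4) at a vertex $x_c$
  where $\varphi(x_c)\neq0$. Then
  \begin{equation}\label{lowerBound}
    \norm{u^s_\infty}_{L^2(\Sph)}\geq\min\Big(
    \exp\big(-C\ell^{-2}\abs{\varphi(x_c)}^{-2/\beta}\big),\
    \varepsilon_{min}\Big),
  \end{equation}
  where $C,\varepsilon_{min}>0$ depend only on
  $n,k,R,\kappa,\alpha,\mathcal M,\mathcal S$.
\end{theorem}

The two theorems of \cite{BL} are contained in these.

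\begin{corollary}\label{original}
  Let $0<\gamma\leq\beta/(n+5)$. In Theorem~\ref{shapeThm}, for
  $\varepsilon$ below a threshold depending only on the a-priori
  parameters, one has
  \[
  d_H(P,P')\leq C\big(\ln\ln(\mathcal S/\varepsilon)\big)^{-\gamma}.
  \]
  In Theorem~\ref{lowerThm}, with constants independent of $\ell$ and
  $\varphi(x_c)$, one has
  \[
  \norm{u^s_\infty}_{L^2(\Sph)}\geq\min\bigg(
  \frac{\mathcal S}{\exp\exp\big(C\ell^{-2/\gamma}
    \abs{\varphi(x_c)}^{-2-2/((n+5)\gamma)}\big)},\
  \varepsilon_{min}\bigg).
  \]
\end{corollary}

\section{Idea of the proofs}\label{sect:ideas}

Put $f=Vu-V'u'$. By \eqref{LS} the function $\Lap f$ is small on the
sphere $ik\Sph$. This sphere lies in the complex quadric
$\rho\cdot\rho=-k^2$, and the three-lines theorem shows that $\Lap f$
remains small on the quadric as long as $\abs{\Re\rho}$ is at most
\begin{equation}\label{tauDef}
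  \tau=\tau(\varepsilon)
  =\frac{\ln(1/\varepsilon)}{16R\ln\ln(1/\varepsilon)}.
\end{equation}

Now place the origin at a vertex realising the Hausdorff distance.
Within distance $h=\min(\ell,d_H(P,P'))$ of it, $f$ is close to a
non-zero multiple of the characteristic function of a cone. We choose
$\rho$ with $\abs{\Re\rho}=\tau$ so that $e^{\rho\cdot x}$ decays on
both polytopes. The cone contributes a term of size $\tau^{-n}$ to
$\Lap f(\rho)$, and everything else contributes
$O(\tau^{-n}(h\tau)^{-\beta})$. These two terms must nearly cancel,
so $h\tau$ is bounded.

\section{From the far-field to complex directions}
\label{sect:continuation}

From now on $\tau$ is given by \eqref{tauDef}. Fix
$\varepsilon_0=\varepsilon_0(k,R)\in{]0,e^{-e}[}$ so small that
\begin{equation}\label{epsZero}
  \max(1,k)\leq\tau\leq\tfrac k7\ln(1/\varepsilon)
  \qquad\text{for }0<\varepsilon<\varepsilon_0.
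\end{equation}
We recall the three-lines theorem \cite[Theorem~12.8]{Rudin}. If an
entire function $g$ is bounded on the strip $0\leq\Re z\leq T$, with
$\abs g\leq M_0$ on $\Re z=0$ and $\abs g\leq M_1$ on $\Re z=T$, then
$\abs{g(s)}\leq M_0^{1-s/T}M_1^{s/T}$ for $0\leq s\leq T$.

\begin{proposition}\label{continuation}
  Let $f$ be measurable and zero outside $B_{2R}$, with
  $\abs f\leq M$. Suppose that
  $\norm{A_f}_{L^2(\Sph)}\leq\varepsilon$, where
  $0<\varepsilon<\varepsilon_0$. Then, with $C=C(n,k,R,M)$,
  \[
  \abs{\Lap f(\rho)}\leq Ce^{-\tau}\qquad\text{whenever }
  \rho\cdot\rho=-k^2\text{ and }\abs{\Re\rho}\leq\tau.
  \]
\end{proposition}

\begin{proof}
  A cap of radius $\sqrt\varepsilon$ in $\Sph$ has measure at least
  $\varepsilon$, so it contains a point where
  $\abs{A_f}\leq\sqrt\varepsilon$. Differentiation under the integral
  shows that $A_f$ is Lipschitz with constant $C$. Hence
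  $\abs{\Lap f}\leq C\sqrt\varepsilon$ on $ik\Sph$.

  The equation $\rho\cdot\rho=-k^2$ says that $\Re\rho\perp\Im\rho$
  and $\abs{\Im\rho}^2=\abs{\Re\rho}^2+k^2$. Thus $\rho=\zeta(s)$ for
  some $s\geq0$ and orthonormal $\eta,\eta^\perp\in\R^n$, where
  \[
  \zeta(z)=k\eta\sinh z+ik\eta^\perp\cosh z,\qquad z\in\C.
  \]
  Let $T=\ln(7\tau/k)$. By \eqref{epsZero} we have
  $T\leq\ln\ln(1/\varepsilon)$. Also $s\leq T-1$, because
  $ke^s=\abs{\Re\rho}+\abs{\Im\rho}\leq(1+\sqrt2)\tau\leq7\tau/e$.

  Consider the entire function $g(z)=\Lap f(\zeta(z))$. For real $t$
  and $y$,
  \[
  \zeta(t+iy)=k(\eta\cos y-\eta^\perp\sin y)\sinh t
  +ik(\eta\sin y+\eta^\perp\cos y)\cosh t.
  \]
  If $t=0$ this point lies on $ik\Sph$, and so
  $\abs g\leq C\sqrt\varepsilon$. If $0\leq t\leq T$ its real part has
  length $k\sinh t\leq7\tau/2$, and so $\abs g\leq Ce^{7R\tau}$. Since
  $1-s/T\geq1/T$, the three-lines theorem and \eqref{tauDef} give
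  \[
  \abs{\Lap f(\rho)}=\abs{g(s)}\leq C\varepsilon^{1/(2T)}e^{7R\tau}
  \leq Ce^{-8R\tau}e^{7R\tau}\leq Ce^{-\tau}.\qedhere
  \]
\end{proof}

\section{From complex directions to the corner}\label{sect:corner}

In this section $f$ and $\varepsilon$ are as in
Proposition~\ref{continuation}, and $\mathfrak P$ is a cone as in
Definition~\ref{shape} with $\abs{\det(v_1,\dots,v_n)}\geq\kappa$. We
assume that there are a unit vector $\eta$ and a number $\delta>0$
with
\begin{equation}\label{decay}
  \eta\cdot x\leq-\delta\abs x\qquad
  \text{for }x\in\mathfrak P\cup\supp f.
\end{equation}
Constants depend only on $n,k,R,M,\kappa,\delta,\beta$.

\begin{proposition}\label{corner}
  Let $0<h\leq1$ and $f_0\in\C$, $\abs{f_0}\leq M$. If
  $\abs{f(x)-f_0\chi_{\mathfrak P}(x)}\leq M\abs x^\beta$ for
  $\abs x<h$, then
  \[
  \abs{f_0}\leq C(h\tau)^{-\beta}.
  \]
\end{proposition}

\begin{proof}
  Take a unit vector $\eta^\perp\perp\eta$ and put
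  $\rho=\tau\eta+i\sqrt{\tau^2+k^2}\,\eta^\perp$. Then
  $\rho\cdot\rho=-k^2$, $\abs\rho\leq2\tau$ and $\Re\rho\cdot v_j<0$.
  The substitution $x=\sum t_jv_j$ gives
  \[
  \abs{\Lap\chi_{\mathfrak P}(\rho)}
  =\frac{\abs{\det(v_1,\dots,v_n)}}
  {\abs{\rho\cdot v_1}\cdots\abs{\rho\cdot v_n}}
  \geq\kappa(2\tau)^{-n}.
  \]
  The function $f-f_0\chi_{\mathfrak P}$ is bounded by
  $2M(\abs x/h)^\beta$ on all of $\R^n$, and it is zero outside the
  set in \eqref{decay}. Therefore
  \[
  \abs{\Lap f(\rho)-f_0\Lap\chi_{\mathfrak P}(\rho)}
  \leq2Mh^{-\beta}\int_{\R^n}e^{-\delta\tau\abs x}\abs x^\beta dx
  =Ch^{-\beta}\tau^{-n-\beta}.
  \]
  Together with Proposition~\ref{continuation} these estimates yield
  $\abs{f_0}\leq C\tau^ne^{-\tau}+C(h\tau)^{-\beta}$. Finally,
  $\tau^ne^{-\tau}\leq C\tau^{-\beta}\leq C(h\tau)^{-\beta}$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{lowerThm}.
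It shows that the wave radiated by $f$ is small at the vertex. We use
Weyl's plane-wave expansion \cite[Section~2.2]{Chew}: if
$\eta\cdot x<0$, then
\begin{equation}\label{Weyl}
  \Phi(x)=\frac1{2(2\pi)^{n-1}}\int_{\xi\perp\eta}
  e^{(i\xi+\lambda\eta)\cdot x}\,\frac{d\xi}\lambda,
\end{equation}
where $\lambda=(\abs\xi^2-k^2)^{1/2}$ for $\abs\xi>k$ and
$\lambda=-i(k^2-\abs\xi^2)^{1/2}$ for $\abs\xi<k$.

\begin{proposition}\label{vertexValue}
  We have $\abs{(\Phi*f)(0)}\leq C\tau^{-2}$.
\end{proposition}

\begin{proof}
  The vector $\rho=i\xi+\lambda\eta$ satisfies $\rho\cdot\rho=-k^2$
  and $\abs{\Re\rho}=\Re\lambda$. By \eqref{decay},
  \begin{equation}\label{tail}
    \int_{\R^n}\abs{e^{\rho\cdot x}f(x)}dx\leq C(1+\Re\lambda)^{-n}.
  \end{equation}
  The function $(1+\Re\lambda)^{-n}/\abs\lambda$ is integrable in
  $\xi$, so we may insert \eqref{Weyl} into
  $(\Phi*f)(0)=\int\Phi f\,dx$ and integrate in $x$ first. Estimate
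  $\Lap f(\rho)$ by Proposition~\ref{continuation} when
  $\Re\lambda\leq\tau$, and by \eqref{tail} otherwise. In polar
  coordinates we find
  \[
  \abs{(\Phi*f)(0)}\leq
  Ce^{-\tau}\int_{\Re\lambda\leq\tau}\frac{d\xi}{\abs\lambda}
  +C\int_{\Re\lambda>\tau}\frac{d\xi}{\lambda^{n+1}}
  \leq C\tau e^{-\tau}+C\tau^{-2}\leq C\tau^{-2}.\qedhere
  \]
\end{proof}

\section{Stability proofs}\label{sect:proofs}

Condition \eqref{decay} is supplied by the following lemma, which is
proved in the appendix.

\begin{lemma}\label{direction}
  Let $P$ be admissible and satisfy (2) at a vertex $x_c$, and put
  $\delta=\kappa/9$.
  \begin{enumerate}
  \item[(a)] There is a unit vector $a$ such that
    $a\cdot x\leq-3\delta\abs x$ on $\mathfrak P$.
  \item[(b)] If $P'$ is a bounded convex set and
    $d(x_c,P')=d_H(P,P')>0$, there is a unit vector $\eta$ such that
    $\eta\cdot x\leq-\delta\abs x$ on $\mathfrak P\cup(P'-x_c)$.
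  \end{enumerate}
\end{lemma}

We also note a consequence of (1), (3), (4) and the Sobolev embedding
$H^2(B_{2R})\subset C^{1/2}(\overline B_{2R})$. There is
$M=M(n,k,R,\mathcal M,\mathcal S)$ such that $\abs{\varphi u}\leq M/2$
on $\overline P$ and
\begin{equation}\label{Holder}
  \abs{(Vu)(x_c+x)-\varphi(x_c)u(x_c)\chi_{\mathfrak P}(x)}
  \leq M\abs x^\beta\qquad\text{for }\abs x<\ell.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{shapeThm}]
  We may assume that $\mathfrak h=d_H(P,P')>0$. The convex function
  $d(\cdot,P')$ attains its maximum over $\overline P$ at a vertex.
  So, after exchanging the two media if necessary,
  $\mathfrak h=d(x_c,P')$ for a vertex $x_c$ of $P$. Set
  \[
  f(x)=(Vu-V'u')(x_c+x),\qquad f_0=\varphi(x_c)u(x_c),\qquad
  h=\min(\ell,\mathfrak h).
  \]
  Then $f$ is zero outside $B_{2R}$, $\abs f\leq M$, and
  $\norm{A_f}_{L^2(\Sph)}\leq\varepsilon$ by \eqref{LS}.
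  Lemma~\ref{direction}(b) gives \eqref{decay}. Since $V'=0$ in
  $B(x_c,h)$, the remaining hypothesis of Proposition~\ref{corner} is
  \eqref{Holder}. Hence
  \[
  \mu c\leq\abs{f_0}\leq C(h\tau)^{-\beta},
  \]
  that is, $h\leq C/\tau$. As $\mathfrak h\leq2R$ and $\ell\leq1$, we
  have $\mathfrak h\leq2Rh/\ell\leq C/\tau$. This is
  \eqref{shapeBound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerThm}]
  Suppose that
  $\norm{u^s_\infty}_{L^2(\Sph)}<\varepsilon<\varepsilon_{min}$, where
  $\varepsilon_{min}\leq\varepsilon_0$ is to be chosen. Set
  $f(x)=(Vu)(x_c+x)$. By \eqref{LS} and Lemma~\ref{direction}(a) the
  assumptions of Section~\ref{sect:corner} hold with $\eta=a$.
  Proposition~\ref{vertexValue} gives
  \[
  \abs{u^s(x_c)}=k^2\abs{(\Phi*f)(0)}\leq C\tau^{-2},
  \]
  and we fix $\varepsilon_{min}$ so that this is at most $1/2$. Then
  $\abs{u(x_c)}\geq1/2$, because $\abs{u^i}=1$. By \eqref{Holder} and
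  Proposition~\ref{corner} with $h=\ell$ we obtain
  $\abs{\varphi(x_c)}\leq C(\ell\tau)^{-\beta}$. Since
  $\ln t\leq\sqrt t$ for $t>0$, it follows that
  \[
  \ln(1/\varepsilon)\leq(16R\tau)^2
  \leq C\ell^{-2}\abs{\varphi(x_c)}^{-2/\beta}.
  \]
  None of the constants involves $\ell$ or $\varphi(x_c)$. Letting
  $\varepsilon$ decrease to $\norm{u^s_\infty}_{L^2(\Sph)}$ proves
  \eqref{lowerBound}.
\end{proof}

\section{Appendix}\label{sect:appendix}

\begin{proof}[Proof of Lemma~\ref{direction}]
  (a) Let $v_1^*,\dots,v_n^*$ be the basis dual to $v_1,\dots,v_n$.
  Cramer's rule gives $\lvert v_j^*\rvert\leq1/\kappa$, so
  $b=-\sum v_j^*$ has length at most $3/\kappa$. For
  $x=\sum t_jv_j\in\mathfrak P$ we have
  $b\cdot x=-\sum t_j\leq-\abs x$. Take $a=b/\abs b$.

  (b) Translate so that $x_c=0$, and write $\mathfrak h=d_H(P,P')$.
  The point of $\overline{P'}$ nearest to the origin is
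  $-\mathfrak h\nu$ for a unit vector $\nu$, and by convexity
  $\nu\cdot x\leq-\mathfrak h$ on $\overline{P'}$. Every point of $P$
  is within distance $\mathfrak h$ of $\overline{P'}$. Hence
  $\nu\cdot x\leq0$ on $P$, and therefore on $\mathfrak P$. Thus
  $(a+2\nu)\cdot x\leq-3\delta\abs x$ on $\mathfrak P$.

  A point $x\in P'$ can be written as $x=p+q$ with $p\in\overline P$
  and $\abs q\leq\mathfrak h$. As $3\delta\leq1$,
  \[
  (a+2\nu)\cdot x=a\cdot p+a\cdot q+2\nu\cdot x
  \leq-3\delta\abs p+\mathfrak h-2\mathfrak h\leq-3\delta\abs x.
  \]
  Since $1\leq\abs{a+2\nu}\leq3$, we can take
  $\eta=(a+2\nu)/\abs{a+2\nu}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{original}]
  Let $\varepsilon<\min(\varepsilon_0,1/\mathcal S,e^{-e}\mathcal S)$
  and $L=\ln(1/\varepsilon)$. Then
  $1\leq\ln\ln(\mathcal S/\varepsilon)\leq\ln(2L)\leq\sqrt{2L}$, while
  the right-hand side of \eqref{shapeBound} is at most $C/\sqrt L$.
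  The first claim follows because $\gamma\leq1$.

  For the second, put $X=\ell^{-2}\abs{\varphi(x_c)}^{-2/\beta}$ and
  $Y=\ell^{-2/\gamma}\abs{\varphi(x_c)}^{-2-2/((n+5)\gamma)}$. From
  $\ell\leq1$, $\abs{\varphi(x_c)}\leq\mathcal M$ and
  $(n+5)\gamma\leq\beta$ we see that $1$ and $X$ are bounded by
  constant multiples of $Y$. So
  $CX+\ln\mathcal S\leq C'Y\leq\exp(C'Y)$, which means that
  $\exp(-CX)\geq\mathcal S/\exp\exp(C'Y)$.
\end{proof}

\section{Concluding remark}

The proof of Theorem~\ref{shapeThm} uses the medium only through the
function $Vu$. It therefore applies as well to bounded sources on
admissible polytopes which are H\"older-continuous and bounded away
from zero at the vertices. The quantitative Rellich's theorem of
\cite{BL}, which controls a wave and its gradient on the whole
boundary of the convex hull, is neither used nor reproved here. Our
estimate shows that the double logarithm is not intrinsic to shape
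determination, but we do not claim that the rate in
\eqref{shapeBound} is optimal.

\end{document}
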